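\documentclass[12pt,a4paper]{amsart}

\newcommand{\IN}{\mathbb{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title[A short construction of a Euclidean system]{A short construction of a uniformly bounded complete Euclidean system}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A short self-contained proof is given of the following theorem of K.S.~Kazarian: for every $M>1+\sqrt2$ there is a complete orthonormal system on $[0,1]$, bounded by $M$, whose series converge almost everywhere when the coefficients are square summable and diverge almost everywhere otherwise.

The system comes from Olevskii's classical construction, after some of the Rademacher functions used in it have been enlarged on small sets.
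\end{abstract}

\maketitle

\section{Introduction}

It has been known since the 1920s that a Rademacher series converges almost everywhere (a.e.) if its coefficients belong to $l^2$, and diverges a.e. if they do not. An orthonormal system (ONS) with the first property is called a \emph{convergence system}, one with the second a \emph{divergence system}, and one with both a \emph{Euclidean system}. P.L.~Ul'yanov \cite{Ul} asked whether a complete orthonormal system (CONS) can be Euclidean. B.S.~Kashin \cite{Ka76,Ka77} found a complete convergence system for which every series with coefficients outside $l^2$ diverges on a set of positive measure. K.S.~Kazarian constructed a complete divergence system in \cite{K04}, answered Ul'yanov's question in \cite{K06}, and proved in \cite{K19} the following

\begin{thm}\label{t:1}
Let $M>1+\sqrt2$. Then $L^2_{[0,1]}$ has a complete Euclidean system $\Theta=\{\theta_n\}_{n=1}^\infty$ with $\|\theta_n\|_\infty\le M$ for every $n$.
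\end{thm}

In particular, no function outside $L^2$ is the a.e. sum of a series in $\Theta$. So Menshov's representation theorem for trigonometric series \cite{Me} has no analogue for general uniformly bounded CONS.

The proof in \cite{K19} starts from Menshov's functions and applies three successive rounds of orthogonal transformations. Divergence is obtained from the Menshov--Rademacher theorem and an analysis of several cases, some of which are referred to \cite{K04}. The purpose of this paper is to give a proof that needs only textbook facts about the Haar and Rademacher functions.

Let us describe the idea. To obtain a uniformly bounded complete convergence system, A.M.~Olevskii \cite{Ol} mixed each ``bad'' function $\xi$ of a CONS with a block of Rademacher functions by means of a Haar matrix. In this way the Rademacher functions of the block become indexed by dyadic intervals $I$. We make one change: for the longer intervals $I$, the function with index $I$ is enlarged about $|I|^{-1}$ times on a set of measure $|I|^2/2$. Suppose that $\xi$ enters the sum of a block of our series with a small coefficient $\beta$. If all coefficients of the block are equal, the intervals with $|I|\approx\beta^2$ make the partial sums oscillate by about $1$ on a set of measure about $\beta^2$. A stopping argument (Lemma \ref{l:lower}) gives the same lower bound for \emph{arbitrary} coefficients, and this is why no cases arise. Hence convergence on a set of positive measure forces the numbers $\beta$ to be square summable, and the rest of the series behaves like a Rademacher series.

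Apart from Olevskii's device, we owe the general plan to Kazarian \cite{K04,K06,K19}: one bad function in each block, and independent auxiliary functions with rare large values on many scales, which turn small coefficients into oscillations of a fixed size. He also uses reflections (his matrices $\mathcal K_N$, up to the order of rows) to preserve maximal inequalities, as we do in Lemma \ref{l:compl}. Formula \eqref{eq:U} below has the form of the L\'evy--Ciesielski expansion of Brownian motion. Orthogonal series with large majorants have been built along trees before, by Kashin (see \cite{So}), Paszkiewicz \cite{Pa} and Bednorz \cite{Be}. What we add is the choice \eqref{eq:g}, together with Lemmas \ref{l:upper} and \ref{l:lower}, by which the same Haar matrix yields both boundedness and divergence.

Section \ref{s:aux} contains the notation and four lemmas. The system $\Theta$ is defined in Section \ref{s:con}, and in Section \ref{s:euc} we show that it is Euclidean.

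\section{Definitions and auxiliary results}\label{s:aux}

Functions and coefficients are real; complex coefficients are handled by separating real and imaginary parts. We regard $[0,1]$ with Lebesgue measure $|\cdot|$ as a probability space and disregard the dyadic rationals. The letter $C$ stands for absolute constants.

Let $\cT_n$ be the family of the $2^n-1$ dyadic intervals $I\subset[0,1]$ with $|I|>2^{-n}$. The Haar function $h_I$ equals $|I|^{-1/2}$ on the left half of $I$, equals $-|I|^{-1/2}$ on the right half, and vanishes elsewhere. The functions $1$ and $h_I$, $I\in\cT_n$, form an orthonormal basis of the space $\cE^n$ of functions constant on each dyadic interval of length $2^{-n}$. The Rademacher functions $r_k(x)=\operatorname{sgn}\sin 2^k\pi x$, $k\ge1$, are independent, and $\cE^n$ consists of all functions of $r_1,\dots,r_n$. We put
\[
\cD^k=\cE^k\ominus\cE^{k-1}=r_k\,\cE^{k-1}\qquad(k\ge1).
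\]

Besides the Borel--Cantelli lemma, we use three classical facts (see \cite{Du,Kh}).
\begin{itemize}
\item[(a)] (Doob) If $f\in L^2$, its orthogonal projections onto $\cE^n$ converge a.e., and the dyadic maximal function $f^*(t)=\sup_{I\ni t}|I|^{-1}\int_I|f|$ satisfies $\|f^*\|_2\le2\|f\|_2$.
\item[(b)] (Khintchine, Paley--Zygmund) Every finite sum $\rho=\sum b_kr_k$ satisfies $\|\rho\|_4^4\le3\|\rho\|_2^4$ and $|\{|\rho|\ge\frac12\|\rho\|_2\}|\ge\frac3{16}$.
\item[(c)] (Zero-one law) A series of independent functions that converges on a set of positive measure converges a.e.
\end{itemize}

The first lemma will provide completeness.

\begin{lem}\label{l:compl}
Let $\Lambda\subset\{2,3,\dots\}$, and let $g_k\in\cD^k$, $\|g_k\|_2=1$, for $k\in\Lambda$. There is a convergence system $\{\xi_m\}_{m=1}^\infty$ with $\xi_m\in\cE^{m-1}$ which together with $\{g_k\}_{k\in\Lambda}$ forms a CONS.
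\end{lem}

\begin{proof}
Fix $k\ge1$. The $2^{k-1}$ Haar functions $e_j$ that lie in $\cD^k$ form a basis of this space and have disjoint supports. Put $z=(e_1-g_k)/\|e_1-g_k\|_2$ if $k\in\Lambda$ and $g_k\ne e_1$, and $z=0$ otherwise. The functions $e_j'=e_j-2\langle e_j,z\rangle z$ form an orthonormal basis of $\cD^k$, and $e_1'=g_k$ if $k\in\Lambda$. For any coefficients $b=\{b_j\}$,
\begin{equation}\label{eq:refl}
\max_l\Big|\sum_{j\le l}b_je_j'\Big|\le\Big|\sum_jb_je_j\Big|+2\|b\|_{l^2}\,|z|,
\end{equation}
and the right side has $L^2$ norm at most $3\|b\|_{l^2}$.

The constant $1$, followed by these bases for $k=1,2,\dots$, is a CONS. Consider a series in it with coefficients in $l^2$. The partial sums that stop at the end of some $\cD^k$ converge a.e. by (a). The maxima \eqref{eq:refl} tend to zero a.e. as $k\to\infty$, since the sum of their squares is integrable. So this CONS is a convergence system. Delete the $g_k$ and call the remaining functions $\xi_1,\xi_2,\dots$. As $\xi_1=1$ and each $\cD^k$ retains at least one function, $\xi_m\in\cE^{m-1}$.
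\end{proof}

The next lemma is a case of the Erd\H{o}s--Stechkin maximal inequality (see \cite{Ga}). We include the usual proof.

\begin{lem}\label{l:rad}
Let $Rf=\sum_{I\in\cT_n}c_I\langle f,h_I\rangle\varepsilon_I$, where $|c_I|\le1$ and the $\varepsilon_I$ are distinct Rademacher functions. Then for $f\in L^2$
\[
\Big\|\sup_K|R(f\one_K)|\Big\|_4\le C\|f\|_2,
\]
where $K$ runs over all subintervals of $[0,1]$.
\end{lem}

\begin{proof}
Let $\|f\|_2=1$ and $F(t)=\int_0^tf^2$. For a dyadic interval $D$ put $f_D=f\one_{F^{-1}(D)}$. Then $\|f_D\|_2^2=|D|$, so $\|Rf_D\|_4^4\le3|D|^2$ by (b) and Bessel's inequality. Up to a null set, $F(K)$ is a disjoint union of dyadic intervals, at most two of each length, and $f\one_K$ is the sum in $L^2$ of the corresponding $f_D$. Hence
\[
\sup_K|R(f\one_K)|\le2\sum_{k=0}^\infty\Big(\sum_{|D|=2^{-k}}|Rf_D|^4\Big)^{1/4}.
\]
The $k$th term of this series has $L^4$ norm at most $(3\cdot2^{-k})^{1/4}$.
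\end{proof}

The last two lemmas estimate a sum of the form $\sum|I|^2$ from above and from below. The first is used for convergence, the second for divergence.

\begin{lem}\label{l:upper}
Let $f\in L^2$ and $\lambda>0$. The sum of $|I|^2$ over all dyadic intervals with $\int_I|f|>\lambda|I|^{3/2}$ is at most $8\lambda^{-2}\|f\|_2^2$.
\end{lem}

\begin{proof}
If such an interval contains $t$, then $|I|<\lambda^{-2}f^*(t)^2$. Summing a geometric progression, we get $\sum|I|\one_I(t)\le2\lambda^{-2}f^*(t)^2$. Now integrate and apply (a).
\end{proof}

We call a dyadic interval $I$ \emph{heavy} for $f$ if one of its two halves $K$ satisfies $|\int_Kf|>|K|^{3/2}$.

\begin{lem}\label{l:lower}
For every $f\in L^2$ and $m\ge1$,
\[
\min\Big\{1,\Big(\int_0^1f\Big)^2\Big\}\le2^{-m}+\sum_{I\in\cT_m,\ I\ \mathrm{heavy}}|I|^2.
\]
\end{lem}

\begin{proof}
This is clear if $[0,1]$ is heavy. Otherwise bisect $[0,1]$ repeatedly, stopping at an interval when it is heavy or has length $2^{-m}$. Each interval $K$ of the resulting partition is a half of an interval that is not heavy, so $|\int_Kf|\le|K|^{3/2}$. Since $\sum|K|=1$, the Cauchy inequality gives
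\[
\Big(\int_0^1f\Big)^2\le\Big(\sum|K|^{3/2}\Big)^2\le\sum|K|^2.
\]
The intervals of length $2^{-m}$ contribute at most $2^{-m}$ to the last sum. The others are heavy and belong to $\cT_m$.
\end{proof}

\section{Construction of a uniformly bounded CONS}\label{s:con}

Given $M>1+\sqrt2$, choose $L\in\IN$ with $2\cdot2^{-L/2}\le M-1-\sqrt2$, and put $n_m=3m+L$ for $m\ge1$.

\subsection{Construction of an auxiliary CONS}
Cut the sequence $r_1,r_2,\dots$ into consecutive \emph{groups}, the $m$th of which has $2m+2^{n_m}-1$ members. We call its first $2m$ members \emph{selectors}. The others are called \emph{signs} and are labelled $\varepsilon_{m,I}$, $I\in\cT_{n_m}$, in any order.

The values of the selectors of the $m$th group divide $[0,1]$ into $4^m$ sets of equal measure. The numbers $|I|^2/2$, $I\in\cT_m$, are multiples of $4^{-m}$ and add up to $1-2^{-m}$. So there are pairwise disjoint sets $A_{m,I}$, $I\in\cT_m$, determined by these selectors, with
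\[
|A_{m,I}|=\tfrac12|I|^2.
\]
For $I\in\cT_{n_m}\setminus\cT_m$ let $A_{m,I}$ be empty. Define
\begin{equation}\label{eq:g}
g_{m,I}=c_{m,I}\,\varepsilon_{m,I}\big(1+|I|^{-1}\one_{A_{m,I}}\big),\qquad I\in\cT_{n_m},
\end{equation}
where $c_{m,I}>0$ is chosen so that $\|g_{m,I}\|_2=1$. The factor in parentheses has $L^2$ norm between $1$ and $2$, so $\frac12\le c_{m,I}\le1$.

If $\varepsilon_{m,I}=r_k$, then $k\ge3$ and $g_{m,I}\in\cD^k$, because the selectors of a group precede its signs. Thus Lemma \ref{l:compl} gives a convergence system $\{\xi_m\}$ that completes $\{g_{m,I}\}$ to a CONS. Since $\xi_m$ is a unit vector of $\cE^{m-1}$, it depends only on the first $m-1$ groups, and $\|\xi_m\|_\infty\le2^{m/2}$.

\subsection{Construction of the system $\Theta$}
The formula
\begin{equation}\label{eq:U}
U_mf=\Big(\int_0^1f\Big)\xi_m+\sum_{I\in\cT_{n_m}}\langle f,h_I\rangle\,g_{m,I}
\end{equation}
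defines an isometry of $\cE^{n_m}$ onto the span of $\xi_m$ and the $g_{m,I}$, $I\in\cT_{n_m}$. The $m$th \emph{block} of $\Theta$ consists of the functions
\[
\theta_{m,J}=U_m\big(|J|^{-1/2}\one_J\big),
\]
where $J$ runs from left to right over the dyadic intervals of length $2^{-n_m}$. Listing the blocks one after another, we obtain $\Theta=\{\theta_n\}_{n=1}^\infty$.

\begin{prop}\label{p:bd}
$\Theta$ is a CONS, and $\|\theta_n\|_\infty\le M$ for every $n$.
\end{prop}

\begin{proof}
The $m$th block is an orthonormal basis of the range of $U_m$, and $L^2$ is the orthogonal sum of these ranges. Next,
\[
|\theta_{m,J}|\le2^{-n_m/2}\Big(|\xi_m|+\sum_{I\in\cT_{n_m},\,I\supset J}|I|^{-1/2}+\sum_{I\in\cT_m}|I|^{-3/2}\one_{A_{m,I}}\Big).
\]
The last sum is at most $2^{3m/2}$, because the sets in it are disjoint. Therefore
\[
|\theta_{m,J}|\le2^{-L/2}+\sum_{k=1}^\infty2^{-k/2}+2^{-L/2}=1+\sqrt2+2\cdot2^{-L/2}\le M.\qedhere
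\]
\end{proof}

\section{The system $\Theta$ is Euclidean}\label{s:euc}

In view of Proposition \ref{p:bd}, two assertions remain to be proved.

\begin{thm}\label{t:conv}
$\Theta$ is a convergence system.
\end{thm}

\begin{thm}\label{t:div}
$\Theta$ is a divergence system.
\end{thm}

Consider any series $\sum a_n\theta_n$. Write $a_{m,J}$ for the coefficient of $\theta_{m,J}$, and put $f_m=\sum_Ja_{m,J}|J|^{-1/2}\one_J$. The sum of the $m$th block of the series is $U_mf_m=\beta_m\xi_m+G_m$, where
\[
\beta_m=\int_0^1f_m,\qquad G_m=\sum_{I\in\cT_{n_m}}\langle f_m,h_I\rangle\,g_{m,I}.
\]
We have
\begin{equation}\label{eq:norm}
\sum_na_n^2=\sum_m\|f_m\|_2^2=\sum_m\beta_m^2+\sum_m\|G_m\|_2^2.
\end{equation}
The sums of consecutive terms inside the $m$th block are the functions $U_m(f_m\one_K)$, where $K\subset[0,1]$ is an interval whose endpoints are multiples of $2^{-n_m}$. Taking the maximum over these intervals, we set
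\[
S_m^*=\max_K|U_m(f_m\one_K)|.
\]
Thus the series converges at $x$ if and only if
\begin{equation}\label{eq:crit}
\sum_m\big(\beta_m\xi_m(x)+G_m(x)\big)\ \text{ converges}\qquad\text{and}\qquad S_m^*(x)\to0.
\end{equation}

\subsection{Proof of Theorem \ref{t:conv}}
Let the sums \eqref{eq:norm} be finite. Then $\sum\beta_m\xi_m$ converges a.e. by the choice of $\{\xi_m\}$. The series $\sum G_m$ converges a.e. by (a), since its partial sums are projections of its $L^2$ sum onto spaces $\cE^n$.

Let $R$ be the operator of Lemma \ref{l:rad} formed with $c_{m,I}$ and $\varepsilon_{m,I}$. By \eqref{eq:g} and \eqref{eq:U},
\[
S_m^*\le\|f_m\|_2\,|\xi_m|+\sup_K|R(f_m\one_K)|+\sum_{I\in\cT_m}\Big(|I|^{-3/2}\int_I|f_m|\Big)\one_{A_{m,I}}.
\]
Each of the three terms exceeds a given $\lambda>0$ on a set of measure at most $C\lambda^{-2}\|f_m\|_2^2$. For the first two this is Chebyshev's inequality, since their $L^2$ norms are at most $C\|f_m\|_2$ (Lemma \ref{l:rad}). For the third it is Lemma \ref{l:upper}, since the sets $A_{m,I}$ are disjoint and have measure $|I|^2/2$. Hence $\sum_m|\{S_m^*>3\lambda\}|<\infty$ for every $\lambda>0$. By the Borel--Cantelli lemma $S_m^*\to0$ a.e., so \eqref{eq:crit} holds a.e. \qed

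\subsection{Proof of Theorem \ref{t:div}}
Suppose that \eqref{eq:crit} holds on a set $E$ of positive measure. We show that both sums on the right of \eqref{eq:norm} are finite.

\subsubsection{The sum $\sum\beta_m^2$}
Let $B_m=\{S_m^*>1/6\}$. This set is determined by the first $m$ groups. Let $I\in\cT_m$ be heavy for $f_m$, and let $K$ be a half of $I$ with $|\int_Kf_m|>|K|^{3/2}$. Then $K$ is one of the intervals in the definition of $S_m^*$, and
\[
U_m(f_m\one_K)=u+w,\qquad u=\langle f_m\one_K,h_I\rangle\,g_{m,I},
\]
where $w$ does not depend on $\varepsilon_{m,I}$, while $u$ changes sign with it. On $A_{m,I}$ we have
\[
|u|\ge|I|^{-1/2}|K|^{3/2}\cdot\tfrac12|I|^{-1}=2^{-5/2}>\tfrac16.
\]
Now $\max\{|w+u|,|w-u|\}\ge|u|$. So once the selectors have placed us in $A_{m,I}$, at least one of the two values of $\varepsilon_{m,I}$ places us in $B_m$, whatever the values of the other Rademacher functions.

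The sets $A_{m,I}$ are disjoint and independent of the first $m-1$ groups. It follows that, given any values of those groups, the conditional probability of $B_m$ is at least
\[
p_m=\frac12\sum|A_{m,I}|=\frac14\sum|I|^2,
\]
where the sums are over the $I\in\cT_m$ that are heavy for $f_m$. Successive conditioning gives
\[
\Big|[0,1]\setminus\bigcup_{m\ge k}B_m\Big|\le\prod_{m\ge k}(1-p_m).
\]
Since $S_m^*\to0$ on $E$, the left side is positive for some $k$. Hence $\sum p_m<\infty$. By Lemma \ref{l:lower} we have $\min\{1,\beta_m^2\}\le2^{-m}+4p_m$, and so $\sum\beta_m^2<\infty$.

\subsubsection{The sum $\sum\|G_m\|_2^2$}
We now know that $\sum\beta_m\xi_m$ converges a.e. By \eqref{eq:crit} the sums $Y_k=G_1+\dots+G_k$ converge a.e. on $E$. The $G_m$ are independent, because $G_m$ depends only on the $m$th group. So (c) shows that $\sup_k|Y_k|<\infty$ a.e. on $[0,1]$.

When all selectors are fixed, $Y_k$ becomes a Rademacher sum in the signs $\varepsilon_{m,I}$, $m\le k$. By \eqref{eq:g} its coefficients are at least $\frac12|\langle f_m,h_I\rangle|$ in modulus, so their $l^2$ norm is at least $\frac12\|Y_k\|_2$. Applying (b) and averaging over the selectors, we get
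\[
\big|\{|Y_k|\ge\tfrac14\|Y_k\|_2\}\big|\ge\tfrac3{16}\qquad\text{for all }k.
\]
As $\sup_k|Y_k|$ is finite a.e., the numbers $\|Y_k\|_2^2=\sum_{m\le k}\|G_m\|_2^2$ must be bounded. By \eqref{eq:norm}, $\{a_n\}\in l^2$. This proves Theorem \ref{t:div}, and with it Theorem \ref{t:1}. \qed

\begin{thebibliography}{99}

\bibitem{Be} W. Bednorz, \emph{The complete characterization of a.s. convergence of orthogonal series}, Ann. Probab. \textbf{41} (2013); arXiv:1303.4547.

\bibitem{Du} R. Durrett, \emph{Probability: Theory and Examples}, 5th ed., Cambridge Univ. Press, 2019.

\bibitem{Ga} V.F. Gaposhkin, \emph{Lacunary series and independent functions}, Russian Math. Surveys \textbf{21}:6 (1966), 1--82.

\bibitem{Kh} J.-P. Kahane, \emph{Some Random Series of Functions}, 2nd ed., Cambridge Univ. Press, 1985.

\bibitem{Ka76} B.S. Kashin, \emph{On a complete orthonormal system}, Math. USSR-Sb. \textbf{28} (1976), 315--324.

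\bibitem{Ka77} B.S. Kashin, \emph{On some properties of orthogonal systems of convergence}, Trudy Mat. Inst. Steklov. \textbf{143} (1977), 68--87.

\bibitem{K04} K.S. Kazarian, \emph{A complete orthonormal system of divergence}, J. Funct. Anal. \textbf{214} (2004), 284--311.

\bibitem{K06} K.S. Kazarian, \emph{A problem of Ul'yanov}, Sb. Math. \textbf{197} (2006), no.~12; announced in \emph{The zero-one law for a complete orthonormal system}, C. R. Math. Acad. Sci. Paris \textbf{339} (2004), 335--337.

\bibitem{K19} K.S. Kazarian, \emph{A uniformly bounded complete Euclidean system}, arXiv:1901.01440.

\bibitem{Me} D.E. Menshov, \emph{Sur la repr\'esentation des fonctions mesurables par des s\'eries trigonom\'etriques}, Mat. Sb. \textbf{9(51)} (1941), 667--692.

\bibitem{Ol} A.M. Olevskii, \emph{An orthonormal system and its applications}, Mat. Sb. \textbf{71(113)} (1966), 297--336.

\bibitem{Pa} A. Paszkiewicz, \emph{On complete characterization of coefficients of a.e. converging orthogonal series}, arXiv:math/0507568.

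\bibitem{So} A.P. Solodov, \emph{On orthogonal systems with extremely large $L_2$-norm of the maximal operator}, Mat. Zametki \textbf{109} (2021), 436--451.

\bibitem{Ul} P.L. Ul'yanov, \emph{Solved and unsolved problems in the theory of trigonometric and orthogonal series}, Russian Math. Surveys \textbf{19}:1 (1964), 1--62.

\end{thebibliography}

\end{document}
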